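# Nonlinear $N$-component systems of time-fractional reaction-diffusion equations in $(d+1)$-dimensions: Sharp dimension theorem and classification of invariant linear product spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the invariant subspace method, combined with a variable transformation, for $N$-component systems of time-fractional reaction-diffusion equations (TFRDEs) with arbitrary smooth coefficients. For product spaces whose factors have dimension at least two, we determine exactly which dimensions occur for nonlinear, really coupled systems. Each factor has dimension at most $4N-1$, the product has dimension at most $3N^2$, and both bounds are attained. We find all systems and spaces that attain them. For spaces defined by constant-coefficient ODEs, we reduce the invariance conditions to explicit linear equations. In particular, we give the general solution of the over-determined system for four-dimensional spaces, which Prakash, Priyendhu and Lakshmanan solved only under parameter restrictions. Exact solutions are obtained as convergent series and in terms of Mittag-Leffler functions.

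## 1 Introduction

Fractional time derivatives are a standard way to model transport with memory. We use the Riemann-Liouville integral and the Caputo derivative [11],
$$I^\alpha y(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}y(s)\,ds,\qquad \partial_t^\alpha y=I^{k-\alpha}y^{(k)},\quad k=\lceil\alpha\rceil,$$
where $I^0$ is the identity.

### 1.1 Motivation

Anomalous diffusion of $N$ interacting substances in $d$ space dimensions leads to the system
$$\partial_t^{\alpha_s}u_s=\sum_{i=1}^d\sum_{j=1}^N\partial_{x_i}\big(f^i_{sj}(u)\,\partial_{x_i}u_j\big)+h_s(u),\qquad \alpha_s\in(0,2],\quad s=1,\dots,N. \tag{1.1}$$
The invariant subspace method of Galaktionov and Svirshchevskii [2] suits such systems because it needs only the linearity of the time derivative. Gazizov and Kasatkin [3] carried it over to fractional equations. Fractional systems were treated in [8], and lists of invariant spaces in higher dimensions were given in [9, 10].

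For integer order, Qu and Zhu [4] classified two-component diffusion systems by this method. Zhu and Qu [5] and Shen, Qu, Jin and Ji [6] bounded the dimensions $n_1\ge\dots\ge n_N$ of the factors of an invariant product space (see also Ma [7]). For second-order operators their bounds are $n_s-n_{s+1}\le2$ and $n_1\le4N+1$.

Prakash, Priyendhu and Lakshmanan [1] studied (1.1) for $N=d=2$ with the variable $z=\kappa_1x_1+\kappa_2x_2$. From the bounds above they obtained candidate pairs $(n_1,n_2)$ up to $(9,9)$, of which 21 have $n_2\ge2$. For the pair $(2,2)$ they derived an over-determined system and regarded it as not solvable in general. They tabulated solutions for which one coefficient of a defining ODE vanishes.

### 1.2 Novelty

For factors of dimension at least two, we prove the following.

1. **All possible dimensions, for every $N$** (Theorem 2.1). The result allows convection, space-dependent coefficients and variable-coefficient defining ODEs. For $N=2$, exactly ten of the 21 candidates occur.
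2. **All spaces of maximal dimension $3N^2$, with their systems** (Theorem 2.2). Their defining ODEs are shown to have constant coefficients.
3. **Explicit linear conditions for constant-coefficient spaces**, for every $N$ and all dimensions (Theorem 3.1).
4. **The general solution of the over-determined system of [1]** (Theorem 3.2).

Comparing highest terms in the invariance condition is the classical technique of [2]. Gómez-Ullate, Kamran and Milson [12] used a weight grading, related to ours, for scalar operators on polynomial spaces. We have not compared our two-component examples entry by entry with the lists in [4, 6], and individual ones may occur there.

### 1.3 Structure of the article

Section 2 develops the general theory. Section 3 classifies the operators for constant-coefficient spaces and constructs exact solutions. Section 4 discusses the scope of the results.

## 2 $N$-component system of TFRDEs: Invariant subspace method combined with variable transformation

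Put $u_s=v_s(z,t)$ with $z=\kappa_1x_1+\dots+\kappa_dx_d$, and write a prime or $\partial$ for $\partial/\partial z$. Then (1.1) becomes $\partial_t^{\alpha_s}v_s=A_s(v)$, where
$$A_s(v)=\sum_j\big(D_{sj}(v)v_j'\big)'+h_s(v),\qquad D_{sj}=\sum_i\kappa_i^2f^i_{sj}. \tag{2.1}$$
In Sections 2.1 and 2.2 we allow the wider class
$$A_s(v)=\sum_j\big(D_{sj}(z,v)v_j'\big)'+\sum_jE_{sj}(z,v)v_j'+h_s(z,v). \tag{2.2}$$
This class also contains the radial reduction of (1.1) when $f^i_{sj}$ is independent of $i$. The coefficients are $C^\infty$ for $z$ in an open interval and $v$ in a connected open set $\Omega\subset\mathbb R^N$. Let
$$L_s=\partial^{n_s}+\sum_{i<n_s}\lambda_{si}(z)\partial^i,\qquad W_s=\ker L_s,\qquad \mathbf W=W_1\times\dots\times W_N,$$
with smooth $\lambda_{si}$. Except in Note 2.1, we assume that **every $n_s\ge2$**.

**Definition 2.1.** The space $\mathbf W$ is *invariant* if $L_s[A_s(v)]=0$ for all $s$ and all $v\in\mathbf W$, wherever $v(z)\in\Omega$. We say that $A_s$ *involves* $v_j$ if it depends on $v_j$, $v_j'$ or $v_j''$. The operator $A=(A_1,\dots,A_N)$ is *nonlinear* if it is not affine in $(v,v',v'')$. It is *really coupled* if, for every nonempty proper subset $S\subset\{1,\dots,N\}$, some $A_s$ with $s\in S$ involves some $v_j$ with $j\notin S$.

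For $N=2$ this is the usual notion of coupling. For $N\ge3$ it is weaker than the condition in [7], where every $A_s$ involves every other component.

### 2.1 Form of the coefficient functions

Consider one operator $F=\sum_j(D_jv_j')'+\sum_jE_jv_j'+h$ of the form (2.2). Let $L$ be a monic linear differential operator of order $n\ge1$ with smooth coefficients, and suppose that
$$L[F(v)]=0\quad\text{for all }v\in\mathbf W. \tag{2.3}$$

**Lemma 2.1.** *The functions $D_j,E_j,h$ are polynomials in $v$.*

*Proof.* The Cauchy data $v_j^{(i)}$, $0\le i<n_j$, are independent coordinates, and they include $p_j=v_j'$. In these coordinates the total derivative is $Z=Z_1+Z_0$, where $Z_1=\sum p_j\partial_{v_j}$. Grade by total degree in the $v_j^{(i)}$ with $i\ge1$. Then $Z_1$ raises the degree by one and $Z_0$ does not raise it. Both operators preserve polynomial dependence on $v$.

Suppose that $Z_1^K(G\cdot p)=0$ for some vector $G(z,v)$. Differentiating in $p_j$ gives
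$$KZ_1^{K-1}\partial_{v_j}(G\cdot p)+Z_1^KG_j=0.$$
Applying $Z_1$ gives $Z_1^{K+1}G_j=0$ for all $p$. So each $G_j$ is a polynomial in $v$ of degree at most $K$. (This is the classical argument for Killing tensors.)

Now $F=Z(D\cdot p)+E\cdot p+h$. The part of degree $n+2$ in (2.3) is $Z_1^{n+1}(D\cdot p)=0$, so $D$ is polynomial. The part of degree $n+1$ then shows that $Z_1^n(E\cdot p)$ is polynomial in $v$. It is therefore annihilated by a power of $Z_1$, so $E$ is polynomial. Finally, the part of degree $n$ shows that $Z_1^nh$ is polynomial in $v$, and hence so is $h$. ∎

Thus (2.3) is a polynomial identity, and we may take $\Omega=\mathbb R^N$. Split $F$ into parts that are homogeneous of degree $\mu_j$ in each $v_j$. Put $J=\{j:\mu_j>0\}$ and
$$\phi_j=v_j^{\mu_j},\qquad \Pi=\prod_{j\in J}\phi_j,\qquad \Pi_j=\phi_j'\prod_{i\in J\setminus\{j\}}\phi_i.$$
The part of multidegree $\mu$, which we call a *block*, has the form
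$$B_\mu=\Big(\sum_{j\in J}c_j\Pi_j\Big)'+\sum_{j\in J}\eta_j\Pi_j+b\,\Pi, \tag{2.4}$$
where $c_j,\eta_j,b$ are functions of $z$. For (2.1), the $c_j$ and $b$ are constants and $\eta_j=0$.

Rescaling each $v_j$ separately shows that (2.3) holds if and only if it holds for every block. Let $V_j$ be the span of all products of $\mu_j$ elements of $W_j$. By polarization, $V_j$ is spanned by $\mu_j$-th powers. Since $B_\mu$ is linear in each $\phi_j$, the condition on a block is
$$L[B_\mu]=0\quad\text{for all }\phi_j\in V_j,\ j\in J. \tag{2.5}$$
Put $w_j=\mu_j(n_j-1)$, and call $w=\sum w_j$ the *weight* of the block.

**Lemma 2.2.** *A nonzero block satisfying (2.5) has $w\le n+2$. If $w=n+2$, then $\sum c_jw_j=0$ and $|J|\ge2$. If $w\ge n$, then not all of the $c_j$ and $\eta_j$ vanish identically.*

*Proof.* Fix any $z_0$ and put $\zeta=z-z_0$. The space $W_j$ contains functions vanishing at $z_0$ to each order $0,\dots,n_j-1$. Hence, for every $0\le k_j\le w_j$, we can choose $\phi_j=\zeta^{k_j}+O(\zeta^{k_j+1})$ in $V_j$. With $K=\sum k_j$,
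$$B_\mu=(K-1)\Big(\sum c_j(z_0)k_j\Big)\zeta^{K-2}+O(\zeta^{K-1}).$$
An element of $\ker L$ that is $O(\zeta^n)$ is zero. This gives the first statement below, and the next two follow in the same way.

- If $K\ge n+2$, then $\sum c_jk_j\equiv0$.
- If all $c_j\equiv0$ and $K\ge n+1$, then $\sum\eta_jk_j\equiv0$.
- If all $c_j\equiv\eta_j\equiv0$ and $K\ge n$, then $b\equiv0$.

Apply these to $k=(w_j)$ and to the vectors obtained from it by lowering one entry by one. If $w\ge n+3$, all $c_j$ vanish. If $w=n+2$, then $\sum c_jw_j=0$, so the single $c_j$ vanishes when $|J|=1$. If $w\ge n+2$ and all $c_j$ vanish, then so do all $\eta_j$ and $b$. The last assertion of the lemma is the third statement above. ∎

### 2.2 Dimensions of the invariant linear product spaces

Let $N\ge2$, and number the components so that $n_1\ge\dots\ge n_N\ge2$.

**Theorem 2.1.** *A nonlinear, really coupled operator (2.2) with an invariant product space of dimensions $(n_1,\dots,n_N)$ exists if and only if*

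(a) $n_s-n_{s+1}\le2$ *for all $s<N$, and*

(b) $2n_N\le n_1+3$ *or* $n_{N-1}+n_N\le n_1+4$.

*In that case the operator can be chosen of the form (2.1).*

*Proof.* Suppose that $A_s$ involves $v_j$. Then $A_s$ has a nonzero block with $j\in J$. By Lemma 2.2, $n_j-1\le w\le n_s+1$ if $|J|=1$, and $n_j-1\le w-1\le n_s+1$ if $|J|\ge2$. Hence
$$A_s\text{ involves }v_j\ \Longrightarrow\ n_j\le n_s+2. \tag{2.6}$$
For each $r<N$, coupling gives such a pair with $j\le r<s$. Then $n_r\le n_j\le n_s+2\le n_{r+1}+2$, which is (a).

A nonlinear $A_s$ has a nonzero block with $\sum\mu_j\ge2$. If $|J|=1$, then $2(n_N-1)\le w\le n_s+1$. Otherwise $n_{N-1}+n_N-2\le w\le n_s+2$. Thus
$$A_s\text{ is nonlinear}\ \Longrightarrow\ 2n_N\le n_s+3\ \text{ or }\ n_{N-1}+n_N\le n_s+4, \tag{2.7}$$
and (b) follows.

Conversely, let $W_s$ consist of the polynomials of degree less than $n_s$. Put
$$A_1=v_1''+v_N''+R,\qquad A_s=v_{s-1}''+v_s''\quad(s\ge2).$$
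According to which alternative in (b) holds, take
$$R=(v_N^2)''\quad\text{or}\quad R=\big((n_N-1)v_{N-1}'v_N-(n_{N-1}-1)v_{N-1}v_N'\big)'.$$
The first has degree at most $2n_N-4$. In the second the leading terms cancel, so its degree is at most $n_{N-1}+n_N-5$. By (a) and (b), $\mathbf W$ is invariant. The operator is nonlinear and really coupled. ∎

**Corollary 2.1.** *For nonlinear, really coupled operators (2.2) the following statements hold, and all the bounds are attained.*

(i) *We have $n_s\le4N+1-2s$ for every $s$. In particular, $n_1\le4N-1$ and $\dim\mathbf W\le3N^2$. If $n_1=4N-1$, then $n_s=4N+1-2s$ for every $s$.*

(ii) *For $N=2$, the pairs that occur are exactly*
$$(2,2),\ (3,2),\ (4,2),\ (3,3),\ (4,3),\ (5,3),\ (4,4),\ (5,4),\ (6,4),\ (7,5).$$
*If both $A_1$ and $A_2$ are nonlinear, exactly the first seven occur.*

(iii) *If $N\ge3$ and every $A_s$ involves every other component, then $n_1\le8$, independently of $N$.*

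*Proof.* (i) By (a), $n_s\le n_N+2(N-s)$. The alternatives in (b) then give $2n_N\le n_N+2N+1$ or $n_{N-1}+n_N\le n_{N-1}+2N$. So $n_N\le2N+1$, and the assertions follow. The vector $n_s=4N+1-2s$ satisfies (a) and (b).

(ii) The list is read off from (a) and (b). If $A_2$ is nonlinear, (2.7) gives $n_2\le3$ or $n_1\le4$. In these cases the corresponding term $R$ can be added to $A_2$ as well.

(iii) By (2.6), $n_1\le n_N+2$. Then (b) gives $n_N\le5$ or $n_{N-1}\le6$, so $n_1\le8$. To attain $(8,6,\dots,6)$, use $\sum_jv_j''$ as the linear part of every $A_s$ in the construction above. ∎

**Note 2.1.** One-dimensional factors need a different hypothesis. The operator $A_1=v_1''+(v_2v_2')'$, $A_2=(v_1v_2')'$ is nonlinear and really coupled. Yet it preserves $W_1\times\{\text{constants}\}$, where $W_1$ consists of the polynomials up to any fixed degree.

Suppose instead that $N=2$, $n_2=1$, and the restriction of $A_2$ to $\mathbf W$ depends on $v_1$. Freezing $v_2\in W_2$ gives, locally, an operator of the form (2.2) in $v_1$ alone. Lemmas 2.1 and 2.2 with $n=1$ then give $n_1\le3$.

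### 2.3 Invariant linear product spaces of maximal dimension

**Theorem 2.2.** *Let the operator (2.1) be nonlinear and really coupled, and let $\mathbf W$ be invariant with $\dim\mathbf W=3N^2$. Then there are $\Delta\in\mathbb R$ and an ordering $k_1,\dots,k_N$ of $N+1,\dots,2N$ such that, with $T_s=\partial^2-k_s^2\Delta$,*
$$L_N=\partial\prod_{k=1}^N(\partial^2-k^2\Delta),\qquad L_{s-1}=L_sT_s\quad(2\le s\le N), \tag{2.8}$$
$$A_s=\gamma_sT_sv_{s-1}+\sum_{j\ge s}(c_{sj}v_j''+b_{sj}v_j)+b_{s0},\qquad v_0:=v_N^2,\quad\gamma_s\ne0. \tag{2.9}$$
*Conversely, every operator (2.9) preserves the space defined by (2.8).*

Up to a rescaling of $z$, the maximal spaces are therefore $N!$ trigonometric spaces, $N!$ hyperbolic spaces and one polynomial space.

*Proof.* **Step 1: the blocks.** By Corollary 2.1, $n_j-1=4N-2j$, so all weights are even. By Lemma 2.2, the blocks of $A_s$ have weight at most $4N+2-2s$. Hence the only possible nonlinear block is the $v_N^2$ block of $A_1$, and $A_s$ can involve $v_j$ linearly only if $j\ge s-1$.

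Nonlinearity and coupling force the $v_{s-1}$ block of each $A_s$ to be nonzero. Its weight is $n_s+1$, so by Lemma 2.2 it contains a second derivative. Thus (2.9) holds with $T_s=\partial^2-\rho_s$ for some real $\rho_s$.

Let $W_0$ be the span of the products of two elements of $W_N$. Then $T_sW_{s-1}\subset W_s$ for $1\le s\le N$. Vanishing orders show that $\dim W_0\ge4N+1=n_1+2$. Since $T_s^{-1}(W_s)$ has dimension $n_s+2$, we get $W_{s-1}=T_s^{-1}(W_s)$ for every $s$. With $T=T_1\cdots T_N$, it follows that
$$L_{s-1}=L_sT_s,\qquad W_0=\ker(L_NT),\qquad\dim W_0=4N+1.$$

**Step 2: $L_N$ has constant coefficients.** Fix $z_0$, put $\zeta=z-z_0$, and let $\psi\in W_N$ have the Taylor series $\zeta^{2N}(1+\psi_1\zeta+\cdots)$. The function $T(\psi^2)$ lies in $W_N$ and begins with $C\zeta^{2N}$, where $C=(4N)!/(2N)!$. By uniqueness for the Cauchy problem,
$$T(\psi^2)=C\psi.$$
The coefficient of $\zeta^{2N+k}$ in this identity gives
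$$\Big(2\frac{(4N+k)!}{(2N+k)!}-C\Big)\psi_k=\text{a fixed polynomial in }\psi_1,\dots,\psi_{k-1},\rho_1,\dots,\rho_N.$$
The bracket is positive. So all derivatives $\psi^{(r)}(z_0)$ are independent of $z_0$.

Now differentiate $L_N\psi=0$ exactly $m$ times, where $0\le m\le2N$, and evaluate at $z_0$. This expresses $(2N)!\,\lambda_{N,2N-m}(z_0)$ through constants, the $\lambda_{Ni}(z_0)$ with $i>2N-m$, and their derivatives. By induction on $m$, all $\lambda_{Ni}$ are constant.

**Step 3: the roots.** Order the distinct roots $\xi_1<\dots<\xi_r$ of $L_N$ lexicographically in $\mathbb C$, and let $m_i$ be their multiplicities. The numbers $2\xi_i$ and $\xi_i+\xi_{i+1}$ are distinct roots of $L_NT$. Their multiplicities are at least $2m_i-1$ and $m_i+m_{i+1}-1$ respectively. These lower bounds add up to at least $2n_N-1=4N+1$, with equality only if $r=1$ or all $m_i=1$. Equality must hold, and $L_NT$ has no other roots.

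If all $m_i=1$, the root $\xi_{i-1}+\xi_{i+1}$ lies strictly between $\xi_{i-1}+\xi_i$ and $\xi_i+\xi_{i+1}$. It therefore equals $2\xi_i$. In both cases the roots of $L_N$ are $a+k\delta$, $|k|\le N$, where $\delta=0$ is allowed. The roots of $L_NT$ are then $2a+k\delta$, $|k|\le2N$.

The roots of $T$ sum to zero, so $(2N+1)a=2(4N+1)a$ and $a=0$. Hence $T=\prod_{k=N+1}^{2N}(\partial^2-k^2\delta^2)$, and $\Delta=\delta^2$ is real. This proves (2.8) and (2.9).

Conversely, (2.8) gives $T_sW_{s-1}\subset W_s$ for $1\le s\le N$. It also gives $1\in W_j\subset W_s$ for $j\ge s$, and every $W_j$ is closed under $\partial$. So each term of (2.9) lies in $W_s$. ∎

**Note 2.2.** Constant coefficients are not automatic in lower dimensions. The operator $A_1=(v_2^2)''$, $A_2=v_1''$ preserves
$$\mathcal L\{1,z,z^{5/2},z^{7/2},z^6\}\times\mathcal L\{z^{1/2},z^{3/2},z^4\},\qquad z>0,$$
where $\mathcal L$ denotes the linear span.

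## 3 Invariant linear product spaces and generalized separable exact solutions

In this section the operator is (2.1) and, as in [1], the $\lambda_{si}$ are constants. We identify $L_s$ with its characteristic polynomial.

### 3.1 Solution of the invariance conditions

The space $V_j$ is the kernel of $M_j(\partial)$ for a monic polynomial $M_j$. The roots of $M_j$ are the sums of $\mu_j$ roots of $L_j$. The multiplicity of such a sum is the largest value of $1+\sum(m_i-1)$ over its representations, where the $m_i$ are the multiplicities of the summands. Define the *symbol* of a block by
$$Q(\xi)=\Big(\sum_{j\in J}\xi_j\Big)\Big(\sum_{j\in J}c_j\xi_j\Big)+b.$$

**Theorem 3.1.** *The space $\mathbf W$ is invariant if and only if each $A_s$ is a sum of blocks of weight at most $n_s+2$, each of which satisfies*
$$L_s\Big(\sum_{j\in J}\xi_j\Big)Q(\xi)\in\big(M_j(\xi_j):j\in J\big), \tag{3.1}$$
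*where the right side is a polynomial ideal. For the constant block this means $b\lambda_{s0}=0$.*

*Condition (3.1) is equivalent to the following linear equations for $(c_j,b)$. Let $\rho=(\rho_j)_{j\in J}$ run over all tuples in which $\rho_j$ is a root of $M_j$, of multiplicity $\tau_j+1$. Let $k\ge0$ be the multiplicity of $\sum\rho_j$ as a root of $L_s$, and put $\nu=\sum\tau_j-k$. Then*
$$\begin{array}{ll}
Q(\rho)=0&\text{if }\nu\ge0,\\
\sum_j\tau_j\,\partial_jQ(\rho)=0&\text{if }\nu\ge1,\\
\tau_j\,\partial_jQ(\rho)=0\text{ for all }j,\text{ and }\sum_j\tau_jc_j=0\quad&\text{if }\nu\ge2,\\
\tau_jc_j=0\text{ for all }j&\text{if }\nu\ge3.
\end{array} \tag{3.2}$$

*Proof.* By Section 2.1, it suffices to analyze (2.5). Let $P$ be the polynomial on the left of (3.1). Then $L_s[B_\mu]$ is obtained by applying $P(\partial_{z_j})$ to $\prod\phi_j(z_j)$ and setting all $z_j=z$. We may replace $P$ by its remainder on division by the $M_j(\xi_j)$. The derivatives of $\phi_j$ of order less than $\deg M_j$ are arbitrary at a point. So (2.5) holds exactly when this remainder is zero, which is (3.1).

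By the Chinese remainder theorem, (3.1) can be tested at each $\rho$ separately, in the ring $\mathbb C[\epsilon]/(\epsilon_j^{\tau_j+1})$ with $\epsilon_j=\xi_j-\rho_j$. Put $\ell=\sum\epsilon_j$. In this ring $L_s$ is a unit times $\ell^k$. Separating homogeneous parts, we obtain the conditions
$$\ell^kQ(\rho)=0,\qquad\ell^k\sum_j\partial_jQ(\rho)\,\epsilon_j=0,\qquad\ell^{k+1}\sum_jc_j\epsilon_j=0.$$
We have $\ell^k\ne0$ exactly when $k\le|\tau|=\sum\tau_j$. The other two conditions are settled by the following fact.

**(F)** *The equation $\ell^m\sum g_j\epsilon_j=0$ imposes nothing if $|\tau|\le m$. It means $\sum\tau_jg_j=0$ if $|\tau|=m+1$. It means $\tau_jg_j=0$ for all $j$ if $|\tau|\ge m+2$.*

To prove (F), note that for $\kappa\le\tau$ with $|\kappa|=m+1$, the coefficient of $\epsilon^\kappa$ is $(m!/\kappa!)\sum\kappa_jg_j$. This gives the first two cases. In the third case, for any $i\ne j$ with $\tau_i,\tau_j\ge1$, there are two such multi-indices that differ by moving one unit from $i$ to $j$. So all $g_j$ with $\tau_j\ge1$ are equal, and hence zero. Applying (F) with $m=k$ and $m=k+1$ gives (3.2). ∎

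### 3.2 All operators admitting a four-dimensional space

Let $N=2$ and $n_1=n_2=2$. Write $x,y$ for the arguments of the symbol, and put
$$L_1(x)=x^2+\lambda_{11}x+\lambda_{10}=(x-a)^2-\Delta,\qquad L_2(y)=y^2+\lambda_{21}y+\lambda_{20}=(y-\tilde a)^2-\tilde\Delta.$$
Let $\delta$ denote either square root of $\Delta$. The blocks and their symbols are
$$B_{pq}=\big(c\,(v_1^p)'v_2^q+e\,v_1^p(v_2^q)'\big)'+b\,v_1^pv_2^q,\qquad Q=(x+y)(cx+ey)+b.$$
The polynomial $M_1$ is $M_1^{(p)}(x)=\prod_{i=0}^p\big(x-pa-(p-2i)\delta\big)$, and $M_2^{(q)}(y)$ is defined in the same way. For $q=1,2$, put
$$G(y)=\begin{cases}M_2^{(q)}(y)/y&\text{if }M_2^{(q)}(0)=0,\\ M_2^{(q)}(y)&\text{otherwise.}\end{cases}$$

**Theorem 3.2.** *For arbitrary real $\lambda_{10},\lambda_{11},\lambda_{20},\lambda_{21}$, the operator $A_1$ maps $W_1\times W_2$ into $W_1$ if and only if it is a sum of terms of the following kinds:*

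(a) *a constant $b$ with $b\lambda_{10}=0$;*

(b) *terms $c(v_j^p)''+bv_j^p$, with $j=1,2$ and $1\le p\le3$, such that $H=M_j^{(p)}/\gcd(M_j^{(p)},L_1)$ divides $cx^2+b$;*

(c) *the mixed blocks $B_{pq}$ of Table 1.*

*The admissible operators $A_2$ are obtained by interchanging the two components.*

In (b), $c$ and $b$ are free if $H=1$. We have $b=-c\rho^2$ if $H=x-\rho$, and $b=-c\rho$ if $H=x^2-\rho$. Otherwise $c=b=0$.

**Table 1.** All nonzero mixed blocks of $A_1$. A triple stands for all real multiples of $(c,e,b)$. In rows 7–11 the two sets are the roots of $L_1$ and $L_2$. The parameter $\theta\ne0$ is real, and in row 11 it may also be purely imaginary.

| Row | $(p,q)$ | Condition on the spaces | Coefficients |
|---|---|---|---|
| 1 | $(1,1)$ | $G=y-\beta$, $\beta^2\ne4\Delta$ | $(c+e)\beta+2ac=0$, $\ b=\lambda_{10}c-\beta^2e$ |
| 2 | $(1,1)$ | $G=y-\beta$, $\beta^2=4\Delta$ | $Q(a+\beta/2,\beta)=0$ |
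| 3 | $(1,1),(1,2)$ | $G=y^2-4\Delta$ | $a(2c+e)=0$, $\ b=-(a^2+3\Delta)c-6\Delta e$ |
| 4 | $(1,1),(1,2)$ | $G=y^2-\rho$, $\rho\ne4\Delta$, $a=0$ | $(1,-1,\rho-\Delta)$ |
| 5 | $(1,1),(1,2)$ | $G=(y-2\delta)(y-\beta)$, $\beta\ne-2\delta$, $\ 2a(a+\delta)+(\beta+2\delta)(\beta+2a)=0$ | $(a+\delta)c+(a+3\delta+\beta)e=0$, $\ b=\lambda_{10}c-\beta^2e$ |
| 6 | $(2,1)$ | $\tilde a=-a$, $\tilde\Delta=\Delta$ | $a(4c-e)=0$, $\ b=(a^2-3\Delta)e-(2a^2+6\Delta)c$ |
| 7 | $(2,1)$ | $\{\theta,2\theta\}$, $\{-2\theta,-3\theta\}$ | $(3,2,0)$ |
| 8 | $(2,1)$ | $\{3\theta,5\theta\}$, $\{-5\theta,-7\theta\}$ | $(1,1,-\theta^2)$ |
| 9 | $(2,1)$ | $\{\theta,2\theta\}$, $\{0,-2\theta\}$ | $(0,1,0)$ |
| 10 | $(2,1)$ | $\{\theta,3\theta\}$, $\{\theta,-3\theta\}$ | $(-1,11,-35\theta^2)$ |
| 11 | $(2,1)$ | $\{\pm\theta\}$, $\{\pm3\theta\}$ | $(-3,5,-45\theta^2)$ |
| 12 | $(3,1)$ | $a=\tilde a=0$, $\tilde\Delta=4\Delta$ | $(1,-3,15\Delta)$ |
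| 13 | $(2,2)$ | $a=\tilde a=\Delta=\tilde\Delta=0$ | $(1,-1,0)$ |
| 14 | $(1,3)$ | $a=\tilde a=\Delta=\tilde\Delta=0$ | $(-3,1,0)$ |

*Proof.* By Lemma 2.2, $p+q\le4$, and equality is possible only for mixed blocks. Parts (a) and (b) restate (3.1). It remains to treat the mixed blocks.

**Blocks $(1,1)$ and $(1,2)$.** Put $X=x-a$ and $k=c+e$. Modulo $L_1(x)=X^2-\Delta$ we have $L_1(x+y)\equiv y(y+2X)$. The factor $y$ either cancels a factor of $M_2^{(q)}$ or is invertible modulo it. So (3.1) becomes
$$(y+2X)Q\in(X^2-\Delta,\ G). \tag{3.3}$$

*Case $G=y-\beta$.* If $\beta^2\ne4\Delta$, then $\beta+2X$ is invertible, and (3.3) says $Q(x,\beta)=cL_1(x)$. This is row 1. If $\beta^2=4\Delta$, it says that $X-\beta/2$ divides $Q(x,\beta)$. This is row 2.

*Case $G=y^2-gy+g_0$.* Modulo the ideal, $Q\equiv kXy+PX+Ry+S$, where
$$P=2ac,\qquad R=ak+ge,\qquad S=b+c(a^2+\Delta)-eg_0.$$
Put $\sigma=g_0+4\Delta$. Comparing the coefficients of $X$, $Xy$, $y$ and $1$ in (3.3) gives the equivalent system
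$$2S=kg_0,\qquad P=-kg-2R,\qquad\sigma k+2gR=0,\qquad2\Delta gk+\sigma R=0.$$
There are three possibilities.

- If $g=\sigma=0$, only the first two equations remain. They give row 3.
- If $\sigma^2\ne4\Delta g^2$, then $k=R=P=S=0$. A nonzero solution requires $a=g=0$, which gives row 4.
- Otherwise $g\ne0$ and $\sigma=2\delta g$ for one choice of $\delta$. Then $G=(y-2\delta)(y-\beta)$ with $\beta=g-2\delta$. The last three equations become $2ac+\beta k=0$ and $(a+\delta)k+ge=0$. Their determinant is $2a(a+\delta)+g(2a+\beta)$, and the second of them is nontrivial. Given these two equations, $2S=kg_0$ is equivalent to $b=\lambda_{10}c-\beta^2e$. This gives row 5.

*Case $\deg G=3$.* Here $q=2$ and $G=y^3-6\tilde ay^2+\cdots$, with $G(0)\ne0$. Modulo $X^2-\Delta$,
$$(y+2X)Q\equiv ey^3+(k+2e)Xy^2+aky^2+2a(c+k)Xy+(\text{terms of degree}\le1).$$
This must equal $eG$. If $e=0$, then $c=0$ and hence $b=0$. If $e\ne0$, we obtain in turn $c=-3e$, $a=0$ and $\tilde a=0$. Then $G(0)=0$, a contradiction.

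**Block $(2,1)$.** Let $\beta,\beta^*$ be the roots of $L_2$, and let $Q\ne0$. Condition (3.1) implies that $M_1^{(2)}(x)$ divides $L_1(x+\beta)Q(x,\beta)$, and likewise for $\beta^*$.

Suppose first that $Q(\cdot,\beta)\equiv0$. Then $c=b=\beta=0$, and (3.1) becomes $M_1^{(2)}(x)=(x+\beta^*)L_1(x+\beta^*)$. So $0,a-\delta,a+\delta$ form an arithmetic progression with difference $2\delta$. For one choice of $\delta$ this means $a=3\delta$ and $\beta^*=-4\delta$. This is row 9, or a case of row 6 if $\delta=0$.

Now suppose that neither $Q(\cdot,\beta)$ nor $Q(\cdot,\beta^*)$ vanishes identically. Then the cubic $M_1^{(2)}$ shares a root with $L_1(x+\beta)$ and with $L_1(x+\beta^*)$. Hence $\omega=a+\beta$ and $\omega^*=a+\beta^*$ lie in $\{\pm\delta,\pm3\delta\}$.

If $\delta=0$, then $\beta=\beta^*=-a$, and (3.2) with $\tau=(2,1)$ and $\nu=1$ gives row 6.

Let $\delta\ne0$. Then $\beta\ne\beta^*$, since otherwise (3.2) would make $Q(\cdot,\beta)$ vanish at three points. By homogeneity we may take $\delta=1$. By (3.2), $Q(x,\beta)$ must vanish at $x=2a\pm2$ if $\omega=\pm1$, and at both $x=2a$ and $x=2a\pm2$ if $\omega=\pm3$. The same holds for $\beta^*$, and there are no further conditions.

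If $\{\omega,\omega^*\}=\{1,-1\}$, the two conditions are
$$c(2a^2\pm8a+6)+e(3\mp2a-a^2)+b=0,$$
which give row 6. Otherwise, changing the sign of $\delta$ and interchanging $\beta$ and $\beta^*$ if necessary, we may assume $\omega=3$. Then $Q(x,3-a)=c(x-2a)(x-2a-2)$. Up to a factor, this forces $(c,e)=(a-3,3a+5)$ and
$$Q=(a-3)(x-2a)(x-2a-2)+(y+a-3)\big[(4a+2)x+(3a+5)(y+3-a)\big].$$
The values that must still vanish are
$$\begin{array}{ll}
\omega^*=1:&Q(2a+2,1-a)=-4(a+3)(a+4),\\
\omega^*=-1:&Q(2a-2,-1-a)=-8(a-2)(a-3),\\
\omega^*=-3:&Q(2a,-3-a)=-12a(a-3),\quad Q(2a-2,-3-a)=-4a(3a-23).
\end{array}$$
The solutions $a=-3,-4,3,2,0$ give rows 7–11, in that order.

**Blocks with $p+q=4$.** By Lemma 2.2, a nonzero block has $pc+qe=0$ with $c\ne0$. Put
$$X=x-pa,\quad Y=y-q\tilde a,\quad\ell=X+Y,\quad C=cX+eY.$$
Division by $M_1^{(p)}$ and $M_2^{(q)}$ lowers the degree in $X,Y$ in steps of two. So the cubic part of the remainder of $L_1(x+y)Q$ is
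$$\ell^2\big[(3pa+3q\tilde a-2a)\,C+cp(a-\tilde a)\,\ell\big]\pmod{X^{p+1},\,Y^{q+1}}.$$
By (F), the bracket must vanish. Since $C$ and $\ell$ are linearly independent, $a=\tilde a$ and $12a=2a$. So $a=\tilde a=0$.

Normalize $(c,e)$ as in rows 12–14. The remainders of $(\ell^2-\Delta)(\ell C+b)$ are then
$$\begin{array}{ll}
(3,1):&(b+9\Delta-6\tilde\Delta)X^2+2(b+\Delta-4\tilde\Delta)XY+b(\tilde\Delta-\Delta)-9\Delta^2+3\Delta\tilde\Delta-3\tilde\Delta^2,\\
(2,2):&(b+3\Delta)X^2+2(b+4\Delta-4\tilde\Delta)XY+(b+\Delta-4\tilde\Delta)Y^2-b\Delta,\\
(1,3):&(b-7\Delta+10\tilde\Delta)Y^2+2(b-3\Delta)XY-9\tilde\Delta^2.
\end{array}$$
They vanish exactly in the cases of rows 12, 13 and 14. ∎

**Note 3.1.** Row 6 gives a two-parameter family of spaces for which, generically, none of the four $\lambda_{si}$ vanishes. This family lies outside the restrictions imposed in [1]. For all real $a$ and $\theta\ne0$, the space
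$$e^{az}\mathcal L\{\cos\theta z,\sin\theta z\}\times e^{-az}\mathcal L\{\cos\theta z,\sin\theta z\}$$
is invariant under the operator
$$A_s=c_sv_s''+b_sv_s+\gamma_s\Big[\big((v_s^2)'v_j+4v_s^2v_j'\big)'+(2a^2+18\theta^2)v_s^2v_j\Big],\qquad\{s,j\}=\{1,2\}.$$

### 3.3 Generalized separable exact solutions

Let $\mathbf W$ be invariant. Prescribe $v_s(\cdot,0)=\varphi_s\in W_s$ and, if $\alpha_s>1$, also $\partial_tv_s(\cdot,0)=\chi_s\in W_s$. Put $\chi_s=0$ if $\alpha_s\le1$. The initial value problem takes the form
$$v_s=\varphi_s+t\chi_s+I^{\alpha_s}A_s(v). \tag{3.4}$$
By Lemma 2.1, $A$ is a polynomial map of $\mathbf W$, so the standard contraction argument applies.

Consider series $\sum a_\gamma t^\gamma$, where $\gamma$ runs over the nonnegative integer combinations of $1,\alpha_1,\dots,\alpha_N$. They form a Banach algebra under the norm $\sum|a_\gamma|t_0^\gamma$. Since
$$I^\alpha t^\gamma=\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+\alpha+1)}\,t^{\gamma+\alpha},$$
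the operator $I^\alpha$ has norm at most $t_0^\alpha/\Gamma(\alpha+1)$. For small $t_0$, the right side of (3.4) is therefore a contraction of a ball. Hence all data in $\mathbf W$ give an absolutely convergent series solution on $[0,t_0)$, and (3.4) determines its coefficients recursively.

In the following examples $N=2$, $d$ is arbitrary, and $\sum\kappa_i^2=1$.

**Example 3.1** (a space of maximal dimension). Consider
$$\partial_t^{\alpha_1}u_1=\nabla^2u_1+\gamma(\nabla^2+16)u_2^2,\qquad\partial_t^{\alpha_2}u_2=(\nabla^2+9)u_1+\nabla^2u_2,\qquad\gamma\ne0.$$
This is (2.9) with $\Delta=-1$ and $(k_1,k_2)=(4,3)$. It has the real solutions
$$u_1=\sum_{|k|\le3}P_k(t)e^{ikz},\qquad u_2=\sum_{|k|\le2}R_k(t)e^{ikz},\qquad P_{-k}=\overline{P_k},\quad R_{-k}=\overline{R_k},$$
where
$$\partial_t^{\alpha_1}P_k=-k^2P_k+\gamma(16-k^2)\sum_jR_jR_{k-j},\qquad\partial_t^{\alpha_2}R_k=(9-k^2)P_k-k^2R_k.$$
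The series above solves these twelve real equations for arbitrary initial data. Data that are even in $z$ give solutions with no flux across $z=0$ and $z=\pi$. By Corollary 2.1, no nonlinear, really coupled operator (2.1) with $N=2$ has a larger invariant product space with $n_1,n_2\ge2$.

**Example 3.2** (a closed-form solution with all $\lambda_{si}\ne0$). By Theorem 3.2(b), the system
$$\partial_t^{\alpha_1}u_1=(16-\nabla^2)u_2^2,\qquad\partial_t^{\alpha_2}u_2=(\nabla^2-9)u_1+(\nabla^2-1)u_2$$
admits the space $\mathcal L\{e^{2z},e^{3z}\}\times\mathcal L\{e^z,e^{2z}\}$. Substituting $u_1=P_1e^{2z}+P_2e^{3z}$ and $u_2=R_1e^z+R_2e^{2z}$ gives
$$\partial_t^{\alpha_2}R_1=0,\quad\partial_t^{\alpha_1}P_1=12R_1^2,\quad\partial_t^{\alpha_2}R_2=3R_2-5P_1,\quad\partial_t^{\alpha_1}P_2=14R_1R_2.$$
Put $\mathcal E_\gamma=t^\gamma E_{\alpha_2,\gamma+1}(3t^{\alpha_2})$, where $E_{\alpha,\beta}(x)=\sum_{m\ge0}x^m/\Gamma(\alpha m+\beta)$. Then
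$$I^\beta\mathcal E_\gamma=\mathcal E_{\gamma+\beta},\qquad\mathcal E_\gamma=\frac{t^\gamma}{\Gamma(\gamma+1)}+3\mathcal E_{\gamma+\alpha_2}.$$
Take arbitrary initial values $p_1,p_2,r_1,r_2$, and zero initial velocities in any component with $\alpha_s>1$. For all $\alpha_1,\alpha_2\in(0,2]$ and $t\ge0$, we obtain
$$R_1=r_1,\qquad P_1=p_1+\frac{12r_1^2t^{\alpha_1}}{\Gamma(\alpha_1+1)},\qquad R_2=r_2\mathcal E_0-5p_1\mathcal E_{\alpha_2}-60r_1^2\mathcal E_{\alpha_1+\alpha_2},$$
$$P_2=p_2+14r_1\big(r_2\mathcal E_{\alpha_1}-5p_1\mathcal E_{\alpha_1+\alpha_2}-60r_1^2\mathcal E_{2\alpha_1+\alpha_2}\big).$$

## 4 Discussions and concluding remarks

### 4.1 Discussions

The classification concerns the spatial operator only. It therefore applies to all orders $\alpha_s$, including the classical diffusion and wave systems.

The reduction to one variable is essential for the dimension bounds. For $d\ge2$, let $\mathcal P_m$ be the polynomials of degree at most $m$ on $\mathbb R^d$, and let $H$ be any finite-dimensional space of harmonic functions. The operator $\big(\nabla^2(u_1+u_2^2),\ \nabla^2(u_1+u_2)\big)$ preserves $(\mathcal P_6+H)\times\mathcal P_4$. So no bound holds for general multidimensional product spaces.

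Two classes are not classified here. The first consists of spaces with a one-dimensional factor. The second consists of variable-coefficient spaces of non-maximal dimension, such as the one in Note 2.2. For the second class, Section 2 gives the possible dimensions and the polynomial form of the operator, but no list of spaces.

### 4.2 Concluding remarks

An invariant product space with factors of dimension at least two forces the operator to be a finite sum of polynomial blocks of bounded weight. This yields the exact set of dimensions for every number of components, the sharp bounds $4N-1$ and $3N^2$, and all the extremal systems. For constant-coefficient spaces, each block is governed by the linear equations (3.2). Solving them for two-dimensional factors completes the four-dimensional classification begun in [1].
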